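# Likelihood analysis of comparison data with a diverging number of items and an arbitrary design

Claude

*Autonomous unpublished manuscript*

**Abstract.** Rankings are often estimated from comparisons that are sparse and unevenly spread over the items. We study the ordinary maximum likelihood estimator in the Bradley–Terry, Thurstone and Plackett–Luce models on an arbitrary comparison graph with $n$ items and algebraic connectivity $\lambda$. Once $\lambda\ge C\log n$, the estimator exists and has entrywise error $O(\sqrt{\log n/\lambda})$, with no condition on the degrees. We also obtain a linear expansion with uniform remainder $O(\log n/\lambda)$, asymptotic normality and a valid sandwich variance formula. Explicit designs show that the remainder and the condition for normality are sharp. As a consequence, we settle a problem of Yang, Chen, Orecchia and Ma (2024): the unweighted estimator is optimal for top-$K$ ranking against a monotone adversary. It even retains the sharp Erdős–Rényi recovery constant. One step of the proofs uses a sign argument, as in the analysis of estimating equations of diverging dimension in Wang (2011).

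## 1. Introduction

A basic task in psychometrics, sports and the evaluation of learning systems is to estimate the strengths of $n$ items from comparisons among a few items at a time. To select the best items, or to give an interval for one of them, we need to control every coordinate of the estimation error. This is delicate when each item takes part in only about $\log n$ comparisons.

The theory is well developed for homogeneous designs. Simons and Yao (1999) treated the Bradley–Terry model on the complete graph, and Han, Ye, Tan and Chen (2020) treated sparse Erdős–Rényi graphs. On such graphs, Chen, Fan, Ma and Wang (2019) obtained optimal entrywise rates for spectral and regularized estimators. Chen, Gao and Zhang (2022) found the sharp threshold at which the maximum likelihood estimator (MLE) recovers the top $K$ items, and Gao, Shen and Zhang (2023) derived its linear expansion.

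Less is known for general graphs. Shah et al. (2016) bounded the Euclidean error, and Bong and Rinaldo (2022) related existence of the MLE to algebraic connectivity. Hendrickx, Olshevsky and Saligrama (2019) identified the role of effective resistance; see Jochmans and Weidner (2019) for linear models on networks. The entrywise bounds of Li, Shrotriya and Rinaldo (2022), Han, Xu and Chen (2023) and Han and Xu (2025) deteriorate when the design is very uneven. Chen (2023) obtained bounds in terms of resistances, provided each comparison is repeated sufficiently often, where the required number depends on the graph.

The monotone adversary isolates the difficulty. Each pair is selected with probability $p$ and compared $T$ times, and an adversary then schedules further comparisons. These add information, but they destroy the homogeneity on which the existing proofs rest. Yang, Chen, Orecchia and Ma (2024) restored homogeneity by reweighting the likelihood through a semidefinite program. They obtained the Erdős–Rényi rate when $npT\gtrsim\log^3n$, which gives a sample complexity within a factor $\log^2n$ of optimal. They left open whether the ordinary MLE succeeds. To our knowledge, theirs is the best previous result for this problem.

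A related analysis is Wang's (2011) treatment of generalized estimating equations (GEE) with many covariates. Following Portnoy (1984), that paper locates a root by checking the sign of the estimating function on a sphere. It then replaces random weights by deterministic ones, of which only upper and lower bounds are needed. Its theorems require the number of clusters to exceed the square or the cube of the dimension, whereas we have as few as $n\log n$ comparisons for $n$ parameters.

We also use the sign argument, but center the sphere at the estimate from a data set with one outcome changed, which controls the fluctuation of the estimator. We then show that its mean solves an equation with deterministic, bounded weights, and bound the solution uniformly over all such weights. A similar separation of fluctuation and systematic error is familiar in stochastic homogenization [Gloria and Otto (2011)].

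Two questions guide the paper. Can uneven sampling harm the MLE on a well-connected graph? When are the usual confidence intervals valid? We find that the error is $O(\sqrt{\log n/\lambda})$ on every graph with $\lambda\ge C\log n$. Since adding comparisons cannot decrease $\lambda$, this removes both the reweighting and the factor $\log^2 n$ in the adversarial problem. The interval for a difference of two strengths is valid if one of the two items has degree $o(\lambda^2/\log^2n)$, and this condition cannot be weakened in general.

Section 2 introduces the estimating equations. Section 3 proves consistency, normality and validity of the sandwich formula. Section 4 treats the monotone adversary and the designs that show sharpness. Section 5 discusses limitations. The lemmas are proved in the Appendix.

## 2. Estimating equations for comparison data

There are $n\ge3$ items and $m$ comparisons. Comparison $i$ involves a nonrandom set $A_i$ of items, with $2\le|A_i|\le M$ and $M$ fixed. The sets may repeat. The outcomes $Y_1,\dots,Y_m$ are independent and take finitely many values.

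Let $\ell_i(y,\theta)$ be a log-likelihood, or a working log-likelihood, for $Y_i$. It is differentiable and concave in $\theta\in\mathbb R^n$, and depends only on the differences $\theta_j-\theta_k$ with $j,k\in A_i$. The true value $\theta_0$ lies in $\Theta=\{\theta:\mathbf 1^T\theta=0\}$. The estimator $\widehat\theta$ is the solution in $\Theta$ of
$$S_n(\theta)=\sum_{i=1}^m\nabla\ell_i(Y_i,\theta)=0.\tag{2.1}$$
In the Bradley–Terry model, $j$ beats $k$ with probability $\mu(\theta_{0j}-\theta_{0k})$, where $\mu(x)=1/(1+e^{-x})$.

The *comparison graph* is the multigraph with one edge for each $i$ and each pair in $A_i$. We assume it is connected. Let $L$ be its unnormalized Laplacian, $\lambda$ the smallest positive eigenvalue of $L$, and $\deg_j$ the degree of item $j$. Write
$$|v|_i^2=\sum_{\{j,k\}\subset A_i}(v_j-v_k)^2,\qquad \|v\|_L^2=v^TLv=\sum_i|v|_i^2 .$$
For a contrast $c\in\Theta$, let
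$$R(c)=c^TL^+c=\sup_{\|v\|_L=1}(c^Tv)^2,$$
where $+$ denotes the pseudoinverse. Then $R_{jk}=R(e_j-e_k)$ is the effective resistance between $j$ and $k$. Put
$$r_i=\sum_{\{j,k\}\subset A_i}R_{jk},\qquad r=\max_ir_i .$$
These definitions give
$$|v|_i\le r_i^{1/2}\|v\|_L,\qquad \frac1{\min(\deg_j,\deg_k)}\le R_{jk}\le\frac2\lambda,\qquad r\le\frac{M^2}\lambda.\tag{2.2}$$
For a random variable $X$, we write $\|X\|_{(q)}=(E|X|^q)^{1/q}$.

## 3. Asymptotic properties when $n\to\infty$

### 3.1. An auxiliary estimator with bounded weights

We use the following conditions, in which $\kappa,b_1,b_2,b_3$ are positive constants.

**(A1)** For every $i$, $E\nabla\ell_i(Y_i,\theta_0)=0$, and $|\theta_{0j}-\theta_{0k}|\le\kappa$ for $j,k\in A_i$.

**(A2)** On the set $\max_{j,k\in A_i}|\theta_j-\theta_k|\le\kappa+1$, the function $\ell_i(y,\cdot)$ agrees with a $C^3$ function $\widetilde\ell_i(y,\cdot)$ of the same differences. For all $y,y'$ and all $\theta$:

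- $b_1\le\partial_j\partial_k\widetilde\ell_i(y,\theta)\le b_2$ for distinct $j,k\in A_i$;
- the third partial derivatives of $\widetilde\ell_i$ are bounded by $b_2$;
- $\|\nabla\widetilde\ell_i(y,\theta)-\nabla\widetilde\ell_i(y',\theta)\|_2\le b_2$.

**(A3)** $\operatorname{Var}\{v^T\nabla\ell_i(Y_i,\theta_0)\}\ge b_3|v|_i^2$ for all $i$ and $v$.

**Remark 1.** Condition (A1) restricts only items that are compared directly, so the overall range of $\theta_0$ may diverge. Condition (A3) is used only for inference. For a true likelihood it follows from (A2) and the information identity. Throughout, $C$ denotes a constant that depends only on $M,\kappa,b_1,b_2,b_3$.

**Example 1 (Bradley–Terry and Plackett–Luce).** If the first $t\ge1$ places $y_1,\dots,y_t$ in a ranking of $A_i$ are observed, then
$$\ell_i(y,\theta)=\sum_{u=1}^t\Big\{\theta_{y_u}-\log\sum_{j\in A_i\setminus\{y_1,\dots,y_{u-1}\}}e^{\theta_j}\Big\}.$$
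The derivatives of orders one to three are bounded, and the mixed second derivatives are positive. Take a smooth even function $\chi$ equal to 1 on $[-\kappa-1,\kappa+1]$ and to 0 outside $[-\kappa-2,\kappa+2]$. Set
$$\widetilde\ell_i=\ell_i-\alpha\Big\{1-\prod_{\{j,k\}\subset A_i}\chi(\theta_j-\theta_k)\Big\}|\theta|_i^2 .$$
Where all differences are at most $\kappa+2$, compactness keeps the mixed derivatives bounded away from zero for small $\alpha>0$. Elsewhere they are at least $2\alpha$. The added term does not depend on $y$, so (A2) holds.

The same construction applies when a full ranking is broken into binary comparisons and their Bradley–Terry log-likelihoods are added. Equation (2.1) is then a GEE for clustered binary data under working independence. It is unbiased because the pairwise marginals are Bradley–Terry. Condition (A3) holds because every ranking has probability bounded below, and exchanging adjacent items $j,k$ changes $v^T\nabla\ell_i$ by $\pm(v_j-v_k)$.

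**Example 2 (Other paired comparisons).** Suppose $P(Y_i=y)=f(y,\theta_j-\theta_k)$, where $\log f(y,\cdot)$ is $C^3$ with a strictly negative second derivative. Thurstone's model is an instance. Extend this second derivative from $[-\kappa-1,\kappa+1]$ to a negative $C^1$ function equal to $-1$ outside $[-\kappa-2,\kappa+2]$. Integrating twice gives (A2).

Put
$$s_i=\nabla\widetilde\ell_i,\quad H_i=-\nabla^2\widetilde\ell_i,\quad \widetilde S(y,\theta)=\sum_is_i(y_i,\theta),\quad H(y,\theta)=\sum_iH_i(y_i,\theta).$$
The derivatives of $\widetilde\ell_i$ vanish in directions that are constant on $A_i$. Hence (A2) gives
$$\begin{aligned}
|v^T\{s_i(y,\theta)-s_i(y',\theta)\}|&\le C|v|_i,\\
|v^TH_i(y,\theta)w|&\le C|v|_i|w|_i,\\
|v^T\{H_i(y,\theta)-H_i(y,\theta')\}w|&\le C|v|_i|w|_i|\theta-\theta'|_i .
\end{aligned}\tag{3.1}$$
By (A1), we also have $|v^Ts_i(y,\theta_0)|\le C|v|_i$.

Call a matrix *admissible* if it is the Laplacian of the comparison graph with edge weights in $[b_1,b_2]$. Every $H(y,\theta)$ is admissible, and so is any average of these matrices. An admissible $H$ satisfies $b_1L\preceq H\preceq b_2L$, and therefore
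$$R(c)^{1/2}/b_2\le\|H^+c\|_L\le R(c)^{1/2}/b_1.\tag{3.2}$$

We now apply the sign argument. For any data $y$ and any center $\theta^*\in\Theta$,
$$(\theta-\theta^*)^T\widetilde S(y,\theta)\le R\{\widetilde S(y,\theta^*)\}^{1/2}\|\theta-\theta^*\|_L-b_1\|\theta-\theta^*\|_L^2 .$$
If the left side is negative on a sphere around $\theta^*$, there is a root inside it [Ortega and Rheinboldt (1970), Theorem 6.3.4]. Thus $\widetilde S(y,\cdot)$ has a root $\widetilde\theta(y)\in\Theta$, unique by strict concavity, and
$$\|\widetilde\theta(y)-\theta^*\|_L\le R\{\widetilde S(y,\theta^*)\}^{1/2}/b_1\qquad\text{for every }\theta^*\in\Theta.\tag{3.3}$$

Write
$$\widetilde\theta=\widetilde\theta(Y),\qquad \overline\theta=E\widetilde\theta,\qquad E_n=\max_i|\widetilde\theta-\theta_0|_i .$$
If $E_n<1$, the original and modified criteria agree near $\widetilde\theta$. The original criterion is concave, and strictly concave near $\widetilde\theta$. Consequently,
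$$E_n<1\quad\Longrightarrow\quad\text{(2.1) has the unique root }\widehat\theta=\widetilde\theta.\tag{3.4}$$

### 3.2. Existence and consistency

The first lemma describes the effect of changing one outcome. It holds for every data set.

**Lemma 3.1.** *Assume (A2). There is a constant $c_0\in(0,1)$ such that the following holds if $r\le c_0$. Fix $y$ and $c\in\Theta$. For each $i$, let $y^{(i)}$ be $y$ with $y_i$ replaced by an arbitrary $y_i'$. Put*
$$d_i=\widetilde\theta(y^{(i)})-\widetilde\theta(y),\qquad u_i=s_i\{y_i',\widetilde\theta(y^{(i)})\}-s_i\{y_i,\widetilde\theta(y^{(i)})\},$$
*and $v=H\{y,\widetilde\theta(y)\}^+c$. Then*
$$|d_i|_i\le Cr_i,\qquad\sum_i(c^Td_i-v^Tu_i)^2\le Cr^2R(c),\qquad\sum_i(c^Td_i)^2\le CR(c).$$

The next two lemmas treat the fluctuation and the mean separately.

**Lemma 3.2.** *Assume (A2) and $r\le c_0$. For all $c\in\Theta$ and $q\ge2$,*
$$\|c^T(\widetilde\theta-\overline\theta)\|_{(q)}\le C\sqrt{qR(c)}.$$

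**Lemma 3.3.** *Assume (A1), (A2) and $r\le c_0$. There is a nonrandom admissible matrix $\overline H$ such that, for all $c\in\Theta$,*
$$|c^T(\overline\theta-\theta_0)|\le C\sum_ir_i\,|\overline H^+c|_i .$$

The weights of $\overline H$ depend on the unknown bias. This causes no circularity, because the following bound holds for all admissible weights. Define
$$B_n=\sqrt{r/\lambda}\,\log n,\qquad\varepsilon_n=\sqrt{r\log n}+B_n .$$

**Lemma 3.4.** *For every admissible $H$ and all $j\ne k$,*
$$\sum_ir_i\,|H^+(e_j-e_k)|_i\le CB_n .$$

**Theorem 3.5 (Existence and consistency).** *Assume (A1) and (A2). There are constants $c_1,C_1>0$ with the following properties. If $\varepsilon_n\le c_1$, then with probability at least $1-n^{-10}$, equation (2.1) has a unique root and, for all $j,k$,*
$$|(\widehat\theta_j-\widehat\theta_k)-(\theta_{0j}-\theta_{0k})|\le C\big(\sqrt{R_{jk}\log n}+B_n\big).\tag{3.5}$$
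*In particular, if $\lambda\ge C_1\log n$, then with the same probability*
$$\|\widehat\theta-\theta_0\|_\infty\le C\sqrt{\log n/\lambda}.\tag{3.6}$$

*Proof.* For small $c_1$ we have $r\le c_0$. Lemmas 3.3 and 3.4 bound every difference of two coordinates of $\overline\theta-\theta_0$ by $CB_n$. Since the coordinates sum to zero,
$$\|\overline\theta-\theta_0\|_\infty\le CB_n.\tag{3.7}$$
Markov's inequality gives $P(|X|>e\|X\|_{(q)})\le e^{-q}$. Apply it with Lemma 3.2, $q=12\log n$ and $c=e_j-e_k$, and take a union bound over the pairs. This proves (3.5) for $\widetilde\theta$. On the same event $E_n\le C\varepsilon_n<1$, so (3.4) applies.

By (2.2), $B_n\le M\log n/\lambda$ and $r\log n\le M^2\log n/\lambda$. Thus $\lambda\ge C_1\log n$ implies $\varepsilon_n\le c_1$ for large $C_1$. Averaging (3.5) over $k$ gives (3.6). $\square$

**Remark 2.** The order $\log n$ in the condition on $\lambda$ is necessary. Take the Bradley–Terry model with $\theta_0=0$ on a star with $T$ comparisons per edge, so that $\lambda=T$. The MLE exists only if every leaf has both a win and a loss. This has probability $(1-2^{1-T})^{n-1}$, which tends to zero if $T\le\frac12\log_2n$.

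### 3.3. Asymptotic normality

Let
$$H_0=EH(Y,\theta_0),\qquad\Sigma_n=H_0^+\operatorname{Cov}\{S_n(\theta_0)\}H_0^+ .$$
For a true likelihood, $H_0$ is the Fisher information and $\Sigma_n=H_0^+$.

**Lemma 3.6.** *Assume (A1), (A2) and $r\le c_0$. For $c\in\Theta$ and $q\ge2$, put*
$$v=H(Y,\widetilde\theta)^+c,\qquad v_0=H_0^+c,\qquad \delta_q=\sqrt{r(q+\log n)}+\max_i|\overline\theta-\theta_0|_i .$$
*Then*
$$\|E_n\|_{(q)}\le C\delta_q,\qquad\big\|\,\|v-v_0\|_L\big\|_{(q)}\le C\delta_q\sqrt{R(c)},$$
*and*
$$\|c^T(\widetilde\theta-\overline\theta)-v_0^TS_n(\theta_0)\|_{(q)}\le C\delta_q\sqrt{qR(c)}.\tag{3.8}$$

**Theorem 3.7 (Linear expansion and asymptotic normality).** *Assume (A1) and (A2).*

*(i) If $\lambda\ge C_1\log n$, then with probability at least $1-2n^{-10}$,*
$$\|\widehat\theta-\theta_0-H_0^+S_n(\theta_0)\|_\infty\le C\log n/\lambda .$$

*(ii) If (A3) holds and $\varepsilon_n\to0$, then for any sequence of nonzero contrasts $c$,*
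$$(c^T\Sigma_nc)^{-1/2}c^T(\widehat\theta-\overline\theta)\to N(0,1)$$
*in distribution. Here $\overline\theta$ may be replaced by $\theta_0$ if*
$$\|c\|_1B_n/\sqrt{R(c)}\to0.\tag{3.9}$$

*Proof.* For (i), take $c=e_j-e_k$ and $q=12\log n$. By (2.2) and (3.7), $\delta_q\le C\sqrt{\log n/\lambda}$. The right sides of (3.7) and (3.8) are therefore at most $C\log n/\lambda$. Use Markov's inequality, a union bound and averaging over $k$, as in Theorem 3.5.

For (ii), $v_0^TS_n(\theta_0)$ is a sum of independent centered variables, each bounded by $C|v_0|_i\le C\sqrt{rR(c)}$. Its variance $c^T\Sigma_nc$ is of exact order $R(c)$, by (A3), (3.1) and (3.2). Since $r\to0$, the Lindeberg condition holds.

Also, $\delta_2\le C\varepsilon_n\to0$. Hence the remainder in (3.8) is negligible, and $\widehat\theta=\widetilde\theta$ with probability tending to one. The last assertion follows from (3.7). $\square$

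**Remark 3.** For $c=e_j-e_k$, (2.2) shows that both $\varepsilon_n\to0$ and (3.9) follow from
$$\min(\deg_j,\deg_k)\log^2n/\lambda^2\to0.\tag{3.10}$$
For an item of degree comparable to $\lambda$, this reads $\lambda/\log^2n\to\infty$. On an Erdős–Rényi graph drawn independently of $\theta_0$, Gao, Shen and Zhang (2023) need a smaller power of $\log n$. Section 4.2 shows that no such improvement holds for general graphs.

### 3.4. Sandwich covariance formula and large-sample Wald test

Let $\widehat H=-\nabla S_n(\widehat\theta)$ and
$$\widehat\Sigma_n=\widehat H^+\Big\{\sum_i\nabla\ell_i(Y_i,\widehat\theta)\nabla\ell_i(Y_i,\widehat\theta)^T\Big\}\widehat H^+ .$$
The following two results are proved in the Appendix.

**Theorem 3.8.** *Assume (A1)–(A3) and $\varepsilon_n\to0$. For any sequence of nonzero contrasts, $c^T\widehat\Sigma_nc/c^T\Sigma_nc\to1$ in probability.*

**Corollary 3.9.** *Under the same conditions, let $F_n$ have a fixed number $l$ of linearly independent rows in $\Theta$. Suppose that (3.9) holds uniformly over the nonzero vectors in their span. If $F_n\theta_0=0$, then*
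$$(F_n\widehat\theta)^T(F_n\widehat\Sigma_nF_n^T)^{-1}F_n\widehat\theta\to\chi^2_l$$
*in distribution.*

## 4. Two families of designs

This section concerns the ordinary MLE in the Bradley–Terry model.

### 4.1. Ranking against a monotone adversary

Suppose that $\max_j\theta_{0j}-\min_j\theta_{0j}\le\kappa$. Each pair is selected independently with probability $p$ and scheduled for $T\ge1$ comparisons. An adversary who knows this graph and $\theta_0$ schedules any finite collection of further paired comparisons. All outcomes are then drawn from the model.

For $1\le K<n$, let $\theta_{(K)}$ be the $K$th largest true strength, and put
$$\Delta=\theta_{(K)}-\theta_{(K+1)},\qquad V=\frac n{\sum_j\mu'(\theta_{(K)}-\theta_{0j})}.$$
Note that $4\le V\le C$.

**Theorem 4.1.** *The following hold for every adversary.*

*(i) If $np\ge C\log n$, then with probability at least $1-2n^{-10}$ the MLE exists and*
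$$\|\widehat\theta-\theta_0\|_\infty\le C\sqrt{\frac{\log n}{npT}}.$$
*It therefore identifies the top $K$ items once $npT\Delta^2\ge C'\log n$, for a constant $C'$.*

*(ii) Suppose that $np/\log n\to\infty$ and, for a fixed $\eta>0$,*
$$npT\Delta^2\ge(1+\eta)\,2V\big\{\sqrt{\log K}+\sqrt{\log(n-K)}\big\}^2.\tag{4.1}$$
*Then the MLE identifies the top $K$ items with probability tending to one.*

*Proof.* Let $Q$ be the Laplacian of the complete graph with weights $\mu'(\theta_{0j}-\theta_{0k})$. On $\Theta$ we have $Q\succeq\mu'(\kappa)nI$.

We use the matrix Chernoff inequality [Tropp (2012)]. If independent positive semidefinite matrices of dimension at most $n$ have norms at most $b$, and their expectations sum to $I$, then their sum dominates $(1-\delta)I$ with probability at least $1-ne^{-\delta^2/(2b)}$, for $0<\delta<1$.

Apply this on $\Theta$ to the weighted Laplacians of the selected pairs, normalized by $pQ$. Here $b=C/(np)$. The adversary only adds positive semidefinite terms. Hence, with probability at least $1-n^{-10}$,
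$$L/4\succeq H_0\succeq\big\{1-C\sqrt{\log n/(np)}\big\}\,pTQ.\tag{4.2}$$
Condition on a design satisfying (4.2). Then $\lambda\ge npT/C$, and (i) follows from Theorem 3.5.

For (ii), put
$$\gamma^2=\frac V{npT},\qquad x=\sqrt{\log K}+\sqrt{\log(n-K)},\qquad z=H_0^+S_n(\theta_0).$$
Then $x\asymp\sqrt{\log n}$ and $\gamma x\to0$. By Theorem 3.7(i), $\|\widehat\theta-\theta_0-z\|_\infty=o(\gamma x)$ with probability tending to one. By part (i), a top item and a lower item can be misordered only if both true strengths are within $C\gamma x$ of $\theta_{(K)}$. It suffices to consider such items $j$. Uniformly over them, $Q_{jj}=\{1+o(1)\}n/V$.

The vector $w=Q^+e_j$ has $\|w\|_2\le C/n$. Row $j$ of $Qw=e_j-\mathbf 1/n$ then gives $Q_{jj}w_j\le1+Cn^{-1/2}$. By (4.2),
$$\operatorname{Var}(z_j)=(H_0^+)_{jj}\le\{1+o(1)\}\gamma^2 .$$
The independent summands of $z_j$ are bounded by $C/\lambda\le C\gamma^2$. Bernstein's inequality gives, uniformly for $0<t\le C\gamma x$,
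$$P(\pm z_j\ge t)\le\exp[-\{1-o(1)\}t^2/(2\gamma^2)].$$
Fix a small $\eta'>0$ and take a union bound. With probability tending to one, the relevant top items and lower items satisfy, respectively,
$$z_j\ge-\gamma\{\sqrt{2\log K}+\eta'x\},\qquad z_j\le\gamma\{\sqrt{2\log(n-K)}+\eta'x\}.$$
Each relevant estimated gap is thus at least $\Delta-\{\sqrt2+2\eta'+o(1)\}\gamma x$. By (4.1), this is positive when $\eta'$ is small. $\square$

**Remark 4.** The order $npT\Delta^2\asymp\log n$ is necessary even without an adversary [Chen and Suh (2015)]. Moreover,
$$V\le\max_{\kappa_1,\kappa_2\ge0,\ \kappa_1+\kappa_2\le\kappa}\ \frac{n}{K\mu'(\kappa_1)+(n-K)\mu'(\kappa_2)}.$$
With this maximum in place of $V$, (4.1) is the sharp Erdős–Rényi threshold of Chen, Gao and Zhang (2022). The adversary therefore does not change even the leading constant in that guarantee.

### 4.2. Layered designs

Take a rooted tree of depth $D$ in which every node above depth $D$ has $\nu\in\{1,2\}$ children. Replace each node by a group of $s$ items. Compare, once, every two items in adjacent groups. If $\nu=2$, also compare every two items at depth $D$.

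Up to centering, let the strengths at depths $0,1,2,3,\dots$ be $0,a,2a,0,\dots$, with period three and $a=\log9$. Let $c=e_k-e_j$, where $j$ has depth 0 and $k$ has depth $D$. We use the extension of Example 1 with $\kappa=2a$.

**Proposition 4.2.** *Suppose that $D\to\infty$ and $s/\log n\to\infty$. Then the MLE exists with probability tending to one, and*
$$c^T(\widehat\theta-\theta_0)=\beta+O_p\{R(c)^{1/2}\},\qquad\beta=c^T(\overline\theta-\theta_0)\asymp D/s .$$

*(i) If $\nu=2$ and $s\le\sqrt n$, then $\lambda\asymp\deg_j\asymp s$ and $\beta\asymp\log n/\lambda$. The pivot $c^T(\widehat\theta-\theta_0)/(c^T\widehat\Sigma_nc)^{1/2}$ tends to $N(0,1)$ if and only if $\lambda/\log^2n\to\infty$.*

*(ii) If $\nu=1$ and $D=\lfloor s^{3/2}\rfloor$, then all effective resistances are $O(n^{-1/5})$, but $\|\widehat\theta-\theta_0\|_\infty\ge n^{1/5}/C$ with probability tending to one.*

*Proof.* Every edge lies in a complete bipartite graph $K_{s,s}$ or in a clique of at least $s$ items. Hence $r\le2/s$. By symmetry, $\overline\theta$ is constant at each depth, and all edges between depths $t-1$ and $t$ are equivalent.

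For such an edge, let $x_t\in\{a,-2a\}$ be the true difference, deeper item minus shallower item. Write the corresponding difference of $\widetilde\theta$ as $x_t+\beta_t+\xi_t$, where $\beta_t$ is nonrandom and $E\xi_t=0$. The modified score of a comparison is $Y-\widetilde\mu(x)$. Here $\widetilde\mu=\mu$ on $[-\kappa-1,\kappa+1]$, $\widetilde\mu'\ge b_1$, and the first three derivatives of $\widetilde\mu$ are bounded.

Sum the estimating equations over all items of depth at least $t$. Only the edges between depths $t-1$ and $t$ remain. Taking expectations gives
$$E\widetilde\mu(x_t+\beta_t+\xi_t)=\mu(x_t).$$
By Lemma 3.2, $E|\xi_t|^3\le Cs^{-3/2}$. Taylor expansion first gives $\beta_t=O(1/s)$, and then
$$\beta_t=\tfrac12\tau_t\operatorname{Var}(\xi_t)+O(s^{-3/2}),\qquad\tau_t=-\frac{\mu''(x_t)}{\mu'(x_t)}=\tanh(x_t/2).$$
Thus $\delta_2\to0$ in Lemma 3.6, and $\widehat\theta=\widetilde\theta$ with probability tending to one. By (3.8), uniformly over these edges $\{u,w\}$,
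$$\operatorname{Var}(\xi_t)=(e_u-e_w)^TH_0^+(e_u-e_w)+o(1/s).$$

Let $U,W$ be the groups containing $u,w$, and decompose
$$e_u-e_w=(e_u-\mathbf 1_U/s)-(e_w-\mathbf 1_W/s)+(\mathbf 1_U-\mathbf 1_W)/s.\tag{4.3}$$
The three terms are orthogonal. A vector summing to zero and supported on one group at depth $t$, $0<t<D$, is an eigenvector of $H_0$. Its eigenvalue is $s\omega_t$, where $\omega_t=\mu'(x_t)+\nu\mu'(x_{t+1})$. The last term in (4.3) has $R\le s^{-2}$, by the Cauchy–Schwarz inequality over the $s^2$ edges joining $U$ and $W$. Therefore, for $2\le t\le D-1$,
$$s\operatorname{Var}(\xi_t)=\omega_{t-1}^{-1}+\omega_t^{-1}+o(1).$$
Summing over the layers gives
$$\beta=\sum_{t=1}^D\beta_t=\frac1{2s}\sum_{t=1}^{D-1}\frac{\tau_t+\tau_{t+1}}{\omega_t}+o(D/s).$$
Now $\tanh(a/2)=0.8$. In each period, one summand has numerator $1.6$ and denominator at most $3\mu'(a)$. The other two have numerators at least $-0.2$ and denominators at least $\mu'(a)$. Since $1.6/3>0.4$, the sum over a period is a positive constant, and $\beta\asymp D/s$. Lemma 3.2 bounds the fluctuation about $\beta$.

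For (i), shift a vector $v$ so that it has mean zero at depth $D$. Let $\alpha_t$ be the Euclidean norm of its restriction to depth $t$. Let $\mathcal E_t$ be its sum of squared differences over the edges between depths $t-1$ and $t$. The triangle inequality on these edges gives
$$\sqrt{2s}\,\alpha_{t-1}\le\sqrt s\,\alpha_t+\mathcal E_t^{1/2}.$$
The clique gives $s\alpha_D^2\le\|v\|_L^2$. Together these imply $(1-2^{-1/2})\|v\|_2\le2s^{-1/2}\|v\|_L$, so $\lambda\ge s/C$.

Since $\deg_j=2s$, (2.2) now gives $\lambda\asymp s$ and $R(c)\asymp1/s$. Also $D\asymp\log n$ and $\varepsilon_n\to0$. By Theorems 3.7 and 3.8, the pivot tends to $N(0,1)$ exactly when $\beta/\sqrt{R(c)}\asymp\log n/\sqrt\lambda$ tends to zero.

For (ii), apply (4.3) to any two items. The first two terms have $R\le1/s$ each. The last has $R\le D/s^2$, by the Cauchy–Schwarz inequality over the intervening layers. Since $n\asymp s^{5/2}$, all resistances are $O(n^{-1/5})$, while $\beta\asymp n^{1/5}$. $\square$

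Part (i), together with (3.8) for $q=2$, shows that the remainder in Theorem 3.7(i) and condition (3.10) are sharp. Part (ii) shows that a bias term is needed in (3.5): small effective resistances alone do not make the MLE uniformly consistent.

## 5. Discussions

### 5.1. Extension to other estimating equations

The results cover the joint MLE in the Rasch model with an arbitrary nonrandom pattern of missing responses, since this is the Bradley–Terry model on a bipartite graph. They also cover the working independence equations of Example 1.

A general working correlation is not covered. The derivative of the estimating function then need not be a Laplacian with positive weights, and Lemma 3.4 uses that structure.

### 5.2. Related problems

We have treated $\kappa$ and $M$ as fixed and have not optimized the dependence on them. The design must be chosen before the outcomes are seen, so adaptive scheduling needs a separate analysis. It also remains to find a necessary and sufficient condition on a graph for uniform consistency of the MLE. By Proposition 4.2, it cannot be expressed through the largest effective resistance alone.

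## Appendix

We use the following consequence of Theorem 2 of Boucheron, Bousquet, Lugosi and Massart (2005). For a real function $F$ of the independent outcomes, let
$$\mathcal V_F(y)=\sum_i\max_{y_i'}\{F(y^{(i)})-F(y)\}^2 .$$
Then, for $q\ge2$,
$$\|F(Y)-EF(Y)\|_{(q)}\le4\sqrt q\,\|\mathcal V_F(Y)^{1/2}\|_{(q)}.\tag{A.1}$$

**Proof of Lemma 3.1.** We have $\widetilde S\{y,\widetilde\theta(y^{(i)})\}=-u_i$. By (2.2) and (3.1), $R(u_i)\le Cr_i$. Apply (3.3) with center $\widetilde\theta(y^{(i)})$ to obtain
$$\|d_i\|_L^2\le Cr_i,\qquad|d_i|_i\le r_i^{1/2}\|d_i\|_L\le Cr_i .$$
Expand $v^T\widetilde S\{y,\widetilde\theta(y)+d_i\}$ about $\widetilde\theta(y)$. By (3.1), with $h$ running over the comparisons,
$$|c^Td_i-v^Tu_i|\le C\sum_h|v|_h|d_i|_h^2\le C\|d_i\|_L\Big(\sum_h|v|_h^2|d_i|_h^2\Big)^{1/2}.$$
Put $\Lambda=\max_h\sum_i|d_i|_h^2$, which is finite and does not depend on $c$. Squaring, summing over $i$ and using (3.2), we get
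$$\sum_i(c^Td_i-v^Tu_i)^2\le Cr\Lambda R(c).\tag{A.2}$$
Since $\sum_i(v^Tu_i)^2\le C\|v\|_L^2\le CR(c)$, it follows that
$$\sum_i(c^Td_i)^2\le C(1+r\Lambda)R(c).\tag{A.3}$$
Sum (A.3) over $c=e_j-e_k$ with $\{j,k\}\subset A_h$, and maximize over $h$. This gives $\Lambda\le Cr(1+r\Lambda)$. If $Cr^2\le1/2$, then $\Lambda\le2Cr$. Substitution in (A.2) and (A.3) finishes the proof. $\square$

**Proof of Lemma 3.2.** Take $F(y)=c^T\widetilde\theta(y)$. In Lemma 3.1, choose each $y_i'$ to attain the maximum defining $\mathcal V_F(y)$. Then $\mathcal V_F\le CR(c)$ everywhere, and (A.1) applies. $\square$

**Proof of Lemma 3.3.** Let $\xi=\widetilde\theta-\overline\theta$. Lemma 3.2 gives $E|\xi|_i^2\le Cr_i$. By independence, $E(\xi\mid Y_i)$ is an average of changes in $\widetilde\theta$ caused by replacing outcome $i$. Hence $|E(\xi\mid Y_i)|_i\le Cr_i$, by Lemma 3.1.

For nonrandom $w$, Taylor expansion about $\overline\theta$ and (3.1) give
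$$\begin{aligned}
|Ew^T\{s_i(Y_i,\widetilde\theta)-s_i(Y_i,\overline\theta)\}|
&\le|E\{w^TH_i(Y_i,\overline\theta)E(\xi\mid Y_i)\}|+C|w|_iE|\xi|_i^2\\
&\le Cr_i|w|_i .
\end{aligned}$$
Since $\widetilde S(Y,\widetilde\theta)=0$, summing over $i$ yields
$$|w^TE\widetilde S(Y,\overline\theta)|\le C\sum_ir_i|w|_i .$$
By (A1), $E\widetilde S(Y,\theta_0)=0$. Therefore $E\widetilde S(Y,\overline\theta)=-\overline H(\overline\theta-\theta_0)$, where
$$\overline H=\int_0^1EH\{Y,\theta_0+t(\overline\theta-\theta_0)\}\,dt$$
is admissible. Take $w=\overline H^+c$. $\square$

**Proof of Lemma 3.4.** We combine a truncation argument for Green functions, in the manner of Stampacchia (1965), with a local form of Foster's (1949) identity.

For a set $U$ of items, let $L_U$ be the Laplacian of the comparisons contained in $U$. Since $0\preceq L_U\preceq L$,
$$\sum_{i:A_i\subset U}r_i=\operatorname{Tr}(L^+L_U)\le\operatorname{rank}(L_U)\le|U|.\tag{A.4}$$

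Let $v$ be $H^+(e_j-e_k)$, shifted to have median zero. By (2.2) and (3.2), any two coordinates of $v$ differ by at most $C/\lambda$, so $\|v\|_\infty\le C/\lambda$.

For $t>0$, let $v^t$ be $v$ with its coordinates truncated to $[-t,t]$. Truncation is nondecreasing and 1-Lipschitz. Comparing terms edge by edge gives
$$b_1\|v^t\|_L^2\le(v^t)^THv=v_j^t-v_k^t\le2t.\tag{A.5}$$
The vector $v^t$ has median zero, and a mean is within one standard deviation of a median. Thus $\|v^t\|_2^2\le2\|v^t\|_L^2/\lambda$. With (A.5), this gives
$$\#\{l:|v_l|\ge t\}\le C/(\lambda t).\tag{A.6}$$

Let $I_t=\{i:t<\max_{l\in A_i}|v_l|\le2t\}$. On these comparisons $v=v^{2t}$, so (A.5) gives
$$\sum_{i\in I_t}|v|_i^2\le Ct .$$
We claim that $\sum_{i\in I_t}r_i\le C/(\lambda t)$. For the comparisons contained in $\{l:|v_l|\ge t/2\}$, this follows from (A.4) and (A.6). Every other comparison in $I_t$ contains an item with $|v_l|<t/2$ and an item with $|v_l|>t$, so it has $|v^t|_i\ge t/2$. By (A.5), there are at most $C/t$ such comparisons. Each has $r_i\le M^2/\lambda$, which proves the claim.

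The Cauchy–Schwarz inequality now yields
$$\sum_{i\in I_t}r_i|v|_i\le\Big(r\sum_{i\in I_t}r_i\Big)^{1/2}\Big(\sum_{i\in I_t}|v|_i^2\Big)^{1/2}\le C\sqrt{r/\lambda}.$$
Put $t_0=1/(\lambda n)$. The same bound holds for the comparisons with $\max_{l\in A_i}|v_l|\le t_0$, because for them $\sum r_i\le n$ and $\sum|v|_i^2\le Ct_0$. All remaining comparisons lie in at most $C\log n$ of the classes $I_{t_0},I_{2t_0},I_{4t_0},\dots$. Adding the bounds proves the lemma. $\square$

**Proof of Lemma 3.6.** At most $n^2$ distinct pairs are compared, and each has resistance at most $r$. Apply Lemma 3.2 to them with exponent $q+\log n$. Since $(n^2)^{1/(q+\log n)}\le e^2$, we obtain $\|E_n\|_{(q)}\le C\delta_q$.

Next, write $H=H(Y,\widetilde\theta)$, so that $v-v_0=H^+(H_0-H)v_0$. By (3.1) and (3.2),
$$\|v-v_0\|_L\le CE_n\sqrt{R(c)}+CG,\qquad G=R\Big(\sum_iz_i\Big)^{1/2},$$
where $z_i=\{H_i(Y_i,\theta_0)-EH_i(Y_i,\theta_0)\}v_0$. The $z_i$ are independent and centered, with $R(z_i)\le Cr|v_0|_i^2$. Since $R^{1/2}$ is a Hilbert norm on $\Theta$, both $EG^2$ and $\mathcal V_G$ are at most $CrR(c)$. By (A.1), $\|G\|_{(q)}\le C\sqrt{qrR(c)}$. This proves the second bound.

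Finally, take $F=c^T\widetilde\theta-v_0^TS_n(\theta_0)$, whose mean is $c^T\overline\theta$. With $u_i^0=s_i(y_i',\theta_0)-s_i(y_i,\theta_0)$,
$$F(y^{(i)})-F(y)=(c^Td_i-v^Tu_i)+(v-v_0)^Tu_i+v_0^T(u_i-u_i^0).$$
By (3.1), the last two terms are at most $C|v-v_0|_i$ and $C|v_0|_i(E_n+|d_i|_i)$ in absolute value. Lemma 3.1 therefore gives
$$\mathcal V_F^{1/2}\le C(r+E_n)\sqrt{R(c)}+C\|v-v_0\|_L .$$
Now (3.8) follows from (A.1), the first two bounds and $r\le\delta_q$. $\square$

**Proof of Theorem 3.8.** Let $X_i=v_0^Ts_i(Y_i,\theta_0)$. Then
$$E\sum_iX_i^2=c^T\Sigma_nc\asymp R(c),\qquad\operatorname{Var}\Big(\sum_iX_i^2\Big)\le C\sum_i|v_0|_i^4\le CrR(c)^2 .$$
Hence $\sum_iX_i^2/c^T\Sigma_nc\to1$ in probability.

On $\{E_n<1\}$ we have $c^T\widehat\Sigma_nc=\sum_i\{v^Ts_i(Y_i,\widetilde\theta)\}^2$. The triangle inequality and (3.1) give
$$\Big|(c^T\widehat\Sigma_nc)^{1/2}-\Big(\sum_iX_i^2\Big)^{1/2}\Big|\le C\|v-v_0\|_L+CE_n\|v\|_L .$$
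By Lemma 3.6 and (3.2), the right side is $o_p\{R(c)^{1/2}\}$, and $P(E_n<1)\to1$. $\square$

**Proof of Corollary 3.9.** The statistic is unchanged by a change of basis for the rows of $F_n$. We may therefore assume $F_n\Sigma_nF_n^T=I_l$. Theorem 3.7 and the Cramér–Wold device give $F_n\widehat\theta\to N(0,I_l)$ in distribution. Theorem 3.8 and polarization give $F_n\widehat\Sigma_nF_n^T\to I_l$ in probability. Slutsky's theorem completes the proof. $\square$
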